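\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A Note on Amortizing Branching Programs by Table Lookup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this note, we give a short proof of Potechin's theorem that every Boolean function $f$ of $n$ variables can be computed $2^{2^n-1}$ times by a branching program with $O(n)$ nodes per copy. Each copy carries its own truth table $g$, looks up $g(x)$ and $(g\oplus f)(x)$, and adds the two answers. The program has four lines and is verified by one equation.
\end{abstract}

\section{Introduction}
A branching program can be given many start nodes, each with its own accept node and reject node, and be asked to compute the same function from all of them. Two of these computations can never meet on the same input, since they would then finish at the same place. They can, however, use the same node on different inputs. How much can this kind of sharing save?

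Girard, Kouck\'y, and McKenzie \cite{GKM} studied this model as a non-uniform version of catalytic computation \cite{BCKLS} and conjectured that for a random function, sharing saves only a constant factor. Potechin \cite{Potechin} refuted the conjecture by showing that any function of $n$ variables can be computed $2^{2^n-1}$ times with $32n2^{2^n}$ nodes, which is $64n$ nodes per copy. Robere and Zuiddam \cite{RZ} reduced the number of copies for functions of low degree. Cook and Mertz \cite{CM22} reproved the theorem with a register program for evaluating polynomials, and went on to show that $2^{2^{\epsilon n}}$ copies suffice for $O_\epsilon(n)$ nodes per copy.

In this note, we prove Potechin's theorem, with his number of copies and within his constants, from the identity
\[
f(x)=g(x)\oplus(g\oplus f)(x).
\]
If a node records the whole truth table of $g$, then adding $f$ to the table takes no queries. Looking up $g(x)$ takes $2n$ queries: $n$ to move that entry to the front of the table and $n$ to move it back. The proof needs neither the matchings and reversed programs of \cite{Potechin} nor the polynomials of \cite{CM22}.

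The ingredients have appeared before. Pairing functions so that each pair determines $f$ is the idea behind \cite{Potechin} and, earlier, Razborov's bound on submodular measures \cite{Razborov}. The same lookup procedure is used in quantum circuit synthesis by Low, Kliuchnikov, and Schaeffer \cite{LKS}, and a related trick is used in catalytic algorithms \cite{Cook,MSW}. Our contribution is the observation that this procedure, read as a branching program, is already a complete proof of the theorem.

\subsection{Outline}
Section \ref{prelim} fixes the model and Section \ref{construct} contains the whole proof. Section \ref{earlier} compares it with earlier constructions. Section \ref{variants} derives two known variants of the theorem from the same program.

\section{Preliminaries}\label{prelim}
In this section, we recall the model of \cite{Potechin}. Throughout, $n\geq 1$ and $f:\{0,1\}^n\to\{0,1\}$. We write $\oplus$ for addition modulo $2$ of bits, vectors, or functions, and $e_i$ for the $i$th unit vector.

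\begin{definition}
A branching program is a directed acyclic multigraph in which each sink is an accept node or a reject node, and each other node has exactly two outgoing edges, labeled $x_i=0$ and $x_i=1$ for some $i$. Its size is its number of nodes. From any node, an input $x$ determines a path to a sink, namely the path whose labels agree with $x$.
\end{definition}

\begin{definition}
A branching program with start nodes $s_1,\dots,s_m$, accept nodes $a_1,\dots,a_m$, and reject nodes $r_1,\dots,r_m$ computes $f$ $m$ times if, for all $j$ and $x$, the path from $s_j$ ends at $a_j$ when $f(x)=1$ and at $r_j$ when $f(x)=0$. We write $b_m(f)$ for the least size of such a program and set $b_{avg}(f)=\lim_{m\to\infty}b_m(f)/m$.
\end{definition}

Placing programs side by side gives $b_{m+m'}(f)\leq b_m(f)+b_{m'}(f)$. Fekete's lemma says that for any nonnegative subadditive sequence $u_m$, the ratio $u_m/m$ converges to its infimum. Hence $b_{avg}(f)$ exists and is at most $b_m(f)/m$ for every $m$.

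\section{The Construction}\label{construct}
In this section, we prove the main theorem of \cite{Potechin} in the following form.

\begin{theorem}\label{main}
For all $f$ and all $1\leq m\leq 2^{2^n}$, we have $b_m(f)\leq(8n+2)2^{2^n}$. In particular, $b_{avg}(f)\leq 8n+2\leq 64n$, and $b_m(f)\leq 32n2^{2^n}$ for $m=2^{2^n-1}$.
\end{theorem}

\begin{proof}
A \emph{state} is a pair $(g,z)$, where $g:\{0,1\}^n\to\{0,1\}$ is a table and $z$ is a bit. On input $x$, perform the following round twice.
\begin{enumerate}
\item For $i=1,\dots,n$: if $x_i=1$, replace $g$ by the table $y\mapsto g(y\oplus e_i)$.
\item Replace $z$ by $z\oplus g(0^n)$.
\item Repeat step 1.
\item Replace $g$ by $g\oplus f$.
\end{enumerate}
Step 1 turns $g$ into $y\mapsto g(y\oplus x)$, whose entry at $0^n$ is $g(x)$, and step 3 turns it back. The two rounds therefore act as
\[
(g,\,0)\ \longmapsto\ \bigl(g\oplus f,\ g(x)\bigr)\ \longmapsto\ \bigl(g,\ g(x)\oplus(g\oplus f)(x)\bigr)=\bigl(g,\,f(x)\bigr).
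\]

Our branching program is the state diagram of this procedure. Steps 2 and 4 do not read the input, so we combine each with the move just before it. This leaves $4n$ moves, each reading one variable. Take levels $0,\dots,4n$, each with one node for every state. If move $t$ reads $x_i$, give each node of level $t-1$ edges labeled $x_i=0$ and $x_i=1$ to the resulting states in level $t$. For each table $g$, let the start node $s_g$ be $(g,0)$ in level $0$, and let $a_g$ and $r_g$ be $(g,1)$ and $(g,0)$ in level $4n$. By the equation above, this program computes $f$ $2^{2^n}$ times, and it has $(4n+1)\cdot 2\cdot 2^{2^n}$ nodes.

For smaller $m$, delete the surplus start nodes and merge their accept and reject nodes into any remaining sink.
\end{proof}

To picture step 1, note that each variable equal to $1$ swaps two halves of the table. For $n=2$ and $x=11$, writing $g_y$ for $g(y)$, the swaps are
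\[
(g_{00},g_{01},g_{10},\boxed{g_{11}})\ \xrightarrow{\,x_1=1\,}\ (g_{10},\boxed{g_{11}},g_{00},g_{01})\ \xrightarrow{\,x_2=1\,}\ (\boxed{g_{11}},g_{10},g_{01},g_{00}).
\]

\section{Relationship to earlier constructions}\label{earlier}
In this section, we describe what the proof shares with earlier work and which steps it removes.

Potechin \cite{Potechin} builds two networks. One routes the start nodes to the functions which are $1$ at $x$, and the other evaluates every function. He joins them by the map $g\mapsto g\oplus f\oplus 1$. Evaluation proceeds by restricting one variable at a time, which discards half of the table. To keep paths apart, he takes $2^{2^n-2^j}$ nodes for each function of $j$ variables and chooses matchings between consecutive levels. The copies come out permuted, so he then shows that the whole program can be reversed and attaches two reversed copies of it. Swapping the halves of the table discards nothing, and the same swap undoes it. This removes the first network, the multiplicities, the matchings, and the reversal.

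The simplest earlier proof that we know is that of Cook and Mertz \cite{CM22}. They write $f$ as a polynomial over $\mathbb{F}_2$ and keep registers for the variables and for the monomials. The input is added to variable registers with unknown contents $\tau_i$, products of the values $y_i=\tau_i\oplus x_i$ are added to the monomial registers, and the output is assembled from the expansion of $f(y\oplus\tau)$ in the $y_i$ and $\tau_i$. In Section \ref{construct} there is no representation of $f$ other than its truth table, no register for the input, and no expansion. Their program also makes four passes over the input, so we claim no novelty for the smaller constant. Both proofs cancel an unknown value by reading it before and after an update, a standard device in register programs \cite{BC,BCKLS}.

Morrison Orozco, Sheffield, and Williams \cite{MSW} avoid polynomials when evaluating symmetric gates catalytically, using a trick similar to one of Cook \cite{Cook}. They keep an array $H$ and an address which can be switched between $\tau$ and $\tau+x$. Incrementing $H[\tau+x-i]$ for all $i\in S$ then changes $H[\tau]$ exactly when $x\in S$. This can be adapted to an arbitrary $f$ by using an $n$-bit address, which would also give $b_{avg}(f)=O(n)$. However, the address becomes part of the state, so the direct adaptation has $\Theta(n2^{2^n+n})$ nodes and misses Potechin's bound on $b_m(f)$ by a factor of order $2^n$. Moving the table makes the address unnecessary.

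The closest procedure comes from a different subject. Low, Kliuchnikov, and Schaeffer \cite{LKS} look up classical data with borrowed qubits by applying a network of controlled swaps before and after adding the data to those qubits. Our two rounds are essentially their circuit in the extreme case where the whole table is borrowed. In their setting the cost is the number of gates, which in this case is of order $2^n$. In a branching program, all of the swaps controlled by one variable take a single level, and this is the source of the linear bound.

\section{Two variants}\label{variants}
The proof of Theorem \ref{main} works for any nonempty set of tables which is closed under translating the argument and adding $f$. This gives the refinement of Robere and Zuiddam \cite{RZ}.

\begin{corollary}
If $f$ has degree at most $d$ over $\mathbb{F}_2$ and $D=\sum_{j=0}^{d}\binom{n}{j}$, then $b_m(f)\leq(8n+2)2^D$ for all $1\leq m\leq 2^D$.
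\end{corollary}
\begin{proof}
If $g$ has degree at most $d$, then so do $y\mapsto g(y\oplus e_i)$ and $g\oplus f$. We may therefore carry out the construction using only these $2^D$ tables.
\end{proof}

In his discussion of bottleneck arguments, Potechin notes that two passes over the input suffice if the paths need only be disjoint and may end at any accept or reject node, as appropriate. To recover this, drop $z$, start from the $2^{2^n-1}$ tables with $g(0^n)=0$, and perform steps 1, 4, and 1. The final table is $y\mapsto g(y)\oplus f(y\oplus x)$, and we accept if its entry at $0^n$, which is $f(x)$, equals $1$. On a fixed input every move permutes the tables, so the paths are disjoint. This program has $(2n+1)2^{2^n}$ nodes.

\section{Conclusion}
In this note, we showed that the linear bound on amortized branching program complexity follows from two table lookups. The argument also explains the doubly exponential number of copies: there is one copy for each truth table.

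We have not improved the best known bounds on the number of copies. Cook and Mertz obtain linear size per copy with $2^{2^{\epsilon n}}$ copies \cite{CM22} and polynomial size per copy with $2^{O(n)}$ copies \cite{CM24}. Can every function be computed with linear size per copy using only $2^{O(n)}$ copies?

\end{document}
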